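\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\bdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\brig}{\mathbf{B}^+_{\mathrm{rig}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{theoA}{Theorem A}
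\newtheorem*{theoB}{Theorem B}

\title[Tamagawa numbers of crystalline representations]
{Tamagawa numbers of crystalline representations: a direct computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the conjecture $C_{EP,F}(V)$, for $F$ unramified and $V$ semistable with crystalline irreducible subquotients. The Wach module cuts the Herr complex down to a small complex whose long exact sequence is an integral model of the exact sequence of Fontaine and Perrin-Riou. The conjecture then follows by listing the eigenvalues of a generator of $\Gamma$. The argument uses no Fontaine--Laffaille theory, no explicit reciprocity law and no Iwasawa-theoretic descent. As a complement, we deduce $\delta_{\Zp}(V)$ from its rational form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

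Fix an odd prime $p$ and a finite unramified extension $F$ of $\Qp$. The main theorem of Berger's paper \cite{Ber02} is the conjecture $C_{EP,F}(V)$ of Fontaine and Perrin-Riou for a semistable representation $V$ of $G_F$ each of whose irreducible subquotients
\begin{enumerate}
\item is crystalline;
\item has a Hodge filtration of length at most $p-1$;
\item has Hodge--Tate weights in $[-(p-2),p-1]$, or a Frobenius which is semisimple at every power of $p$.
\end{enumerate}
We give a direct proof, which needs only the first condition.

It is convenient to state the conjecture with volumes. If $E$ is a finitely generated $\Zp$-module and $E[1/p]$ carries a Haar measure, let $\vol E$ be $\#E_{\mathrm{tors}}$ times the measure of the image of $E$. Measures on the terms of an exact sequence of $\Qp$-vector spaces are \emph{compatible} if their alternating product is trivial under the determinant isomorphism of the sequence. If such a sequence comes from an exact sequence of finitely generated $\Zp$-modules, the alternating product of the volumes is $1$.

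Let $T$ be a stable lattice in a crystalline representation $V$. Put $D=\dcris(V)$, and let $\lambda:D\to t_V=D/\Fil^0D$ be the projection. A prime marks the objects attached to $T'=T^*(1)$. The fundamental exact sequence
$0\to\Qp\to\bcris\to\bcris\oplus\bdR/\bdR^+\to0$ gives
\begin{equation}\label{bk}
0\to H^0(F,V)\to D\xrightarrow{(1-\phi,\,\lambda)}D\oplus t_V\xrightarrow{\exp_V}H^1_f(F,V)\to0 .
\end{equation}
Normalize the measure on $D$ so that $\vol M=1$ for the $\Zp$-lattices $M$ such that the comparison isomorphism $\bcris\otimes_{\Zp}M\simeq\bcris\otimes_{\Zp}\Ind_{G_F}^{G_{\Qp}}T$ has determinant in $t^{\ZZ}\,W(\overline{\mathbf F}_p)^\times$. Choose a measure on $t_V$. It determines one on $\Fil^0D$, and hence one on the dual space $t_{V'}$. For measures compatible with \eqref{bk}, the Tamagawa number is
\[ \Tam(T)=\vol H^1_f(F,T)\,/\vol H^0(F,T), \]
where $H^1_f(F,T)\subset H^1(F,T)$ is the preimage of $H^1_f(F,V)$. Let $r_1,\dots,r_d$ be the Hodge--Tate weights of $\Ind_{G_F}^{G_{\Qp}} V$, the weight of $\Qp(1)$ being $1$. Put $\Gamma^*(r)=(r-1)!$ for $r\ge1$ and $\Gamma^*(r)=(-1)^r/(-r)!$ for $r\le0$, and normalize $|p|=1/p$.

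\begin{conj}[$C_{EP,F}(V)$, for $V$ crystalline]
\[ \frac{\Tam(T)}{\Tam(T')}=\prod_{j=1}^d|\Gamma^*(r_j)| . \]
\end{conj}

In \cite{Ber02} the conjecture is written as a formula for a lattice $\Delta_{EP,F,\Zp}(V)$. The two forms agree by \cite[C.2.6]{PR95}, which says that this lattice is generated by $\det(-\phi\mid D')\Tam(T)\Tam(T')^{-1}\omega$. Here $\omega$ is the basis given by $M$ and $T$, and our normalization means that $\eta_V(\omega)=1$. For the statement in the semistable case, see \cite[C.2]{PR95}.

\begin{theoA}
Let $V$ be a semistable representation of $G_F$ whose irreducible subquotients are crystalline. Then $C_{EP,F}(V)$ holds.
\end{theoA}

The second theorem of \cite{Ber02} is contained in the following complement.

\begin{theoB}
Perrin-Riou's conjecture $\delta_{\Zp}(V)$ holds for every crystalline representation $V$ of $G_F$.
\end{theoB}

Neither statement is new. Berger, extending work of Bloch and Kato \cite{BK90}, computes Tamagawa numbers in the Fontaine--Laffaille range, and passes to Tate twists with Perrin-Riou's exponential \cite{PR94} and Colmez's reciprocity law \cite{Col98}. Benois and Berger \cite{BB08} treat all crystalline representations: they prove $\delta_{\Zp}(V)$ with Wach modules and descend to $C_{EP}$. Loeffler, Venjakob and Zerbes \cite{LVZ15} give another proof with the regulator map, and Bellovin and Venjakob \cite{BV16} treat families. These later papers also prove equivariant statements, which we do not address. They all build an isomorphism over an Iwasawa algebra and then specialize it, a step which needs particular care when $\phi$ has the eigenvalue $1$ or $p^{-1}$.

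Our proof of Theorem A stays over the base field. Besides local duality and the d\'evissage \cite[C.2.9]{PR95}, both of which \cite{Ber02} also uses, it relies only on the basic facts about Wach modules and the Herr complex recalled in \S\ref{reminders}. We replace the complex $1-\psi:\DD(T)\to\DD(T)$ by an explicit subquotient $X\to Y$, and obtain an exact sequence of finitely generated $\Zp$-modules
\[ 0\to H^0(T)\to X^\Gamma\to Y^\Gamma\to H^1(T)\to X_\Gamma\to Y_\Gamma\to H^2(T)\to0 . \]
The point which appears to be new is that, after inverting $p$, this is \eqref{bk} spliced with its dual, whatever the eigenvalues of $\phi$ may be. The ratio of Tamagawa numbers is therefore an alternating product of four volumes, and the factorials come from the eigenvalues $(1+p)^i-1$.

Several ingredients are borrowed. The contraction of $\DD(T)$ towards the Wach module by $\psi$ is in \cite[Appendix A]{Ber03}. The constant terms and the trace formula of \S\ref{expansions} are those of \cite{CC99,Ber03}. The module $(\phi^*N)^{\psi=0}$ is studied in \cite{BB08,LLZ10}, and Lemma \ref{theta} is a form of the freeness theorem of \cite{LLZ10}. Cocycles are read as extensions of Wach modules by Abhinandan \cite{Abh24}, who also suggests applications to Tamagawa numbers. The restriction of $\exp_V$ to $D$ and its transpose are used in \cite{LVZ15}. Finally, Section \ref{pr}, which proves Theorem B, is close to \cite{BB08,LVZ15} and does use the reciprocity law. It plays no part in the proof of Theorem A.

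\section{Crystalline representations}

\subsection{Reminders and notation}\label{reminders}

Since $F$ is unramified, induction to $G_{\Qp}$ preserves crystalline representations, and it preserves $D$ as a filtered $\Qp$-vector space with Frobenius. By Shapiro's lemma it preserves \eqref{bk} and both sides of the conjecture. We therefore take $F=\Qp$ and write $H^i(T)$ for $H^i(\Qp,T)$.

Let $\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)$, let $\chi$ be the cyclotomic character, and let $\eps$ be a basis of $\Zp(1)$. Choose a topological generator $\gamma$ of $\Gamma$ such that $\gamma_1=\gamma^{p-1}$ satisfies $\chi(\gamma_1)=1+p$. We write $E^\Gamma$ and $E_\Gamma$ for the kernel and cokernel of $\gamma-1$ on $E$. Note that
\[ |(1+p)^i-1|=|pi|\qquad(i\in\ZZ). \]
Let $A=\Zp[[\pi]]$, with $\phi(1+\pi)=(1+\pi)^p$ and $\gamma(1+\pi)=(1+\pi)^{\chi(\gamma)}$, and put $q=\phi(\pi)/\pi$. Fontaine's $(\phi,\Gamma)$-module $\DD(T)$ is free of rank $d$ over the $p$-adic completion of $A[1/\pi]$. Each of its elements is uniquely of the form $v=\sum_{s=0}^{p-1}(1+\pi)^s\phi(x_s)$, and one sets $\psi(v)=x_0$. For an $A$-submodule $L$, the $A$-span of $\phi(L)$ is $\phi^*L=\bigoplus_{s=0}^{p-1}(1+\pi)^s\phi(L)$.

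\medskip\noindent\emph{The Herr complex} \cite{Her98,CC99,Her01}. For an equivariant map $f:X\to Y$, let $C(f)$ be the complex
\[ X\to Y\oplus X\to Y,\qquad x\mapsto(fx,(\gamma-1)x),\qquad(u,v)\mapsto(\gamma-1)u-fv . \]
For $X=Y=\DD(T)$, the complex $C(\phi-1)$ computes $H^*(T)$, compatibly with long exact sequences. The identity on $X$ and $\psi$ on $Y$ give a quasi-isomorphism $C(\phi-1)\to C(1-\psi)$. A $1$-cocycle $(a,b)$ is sent to $(\psi a,b)$, which differs from $(a,\phi b)$ by the coboundary of $a$.

If $x\in\DD(T)$ and $x'\in\DD(T')$ pair to $f\otimes\eps\in\DD(\Zp(1))$, put $\{x,x'\}=\operatorname{res}\bigl(f\,d\pi/(1+\pi)\bigr)$. Using $C(1-\psi)$ for $T$ and $C(\phi-1)$ for $T'$, Tate's pairings on $H^1(T)\times H^1(T')$ and $H^2(T)\times H^0(T')$ are
\begin{equation}\label{cup}
\bigl((u,v),(a',b')\bigr)\mapsto\{v,\gamma a'\}-\{u,b'\},\qquad (y,x')\mapsto\{y,x'\},
\end{equation}
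up to constants in $\Zp^\times$. The values of these constants are not needed.

\medskip\noindent\emph{Wach modules} (Wach, Colmez, Berger; see \cite[II.1, III.4]{Ber04}). A representation $V=T[1/p]$ is crystalline if and only if $\DD(T)$ has a basis whose $A$-span $N$ has the following properties: $N$ is stable under $\Gamma$, the action on $M=N/\pi N$ is trivial, and $(\phi^*N)[1/q]=N[1/q]$. The module $N$ is then unique. There is an isomorphism of filtered $\phi$-modules $M[1/p]\simeq D$, where $\Fil^i M[1/p]$ is the image of
\[ \{x\in N[1/p] : \phi(x)\in q^iN[1/p]\}. \]
The module $N$ and this isomorphism are functorial and compatible with tensor products.

For an unramified twist of $\Zp(r)$, with basis $w$, one has $N=A\cdot\pi^{-r}u\otimes w$ for some $u\in W(\overline{\mathbf F}_p)^\times$, and this generator reduces to $t^{-r}u\otimes w\in D$. Applying this to $\det T$ gives, for any $T$,
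\begin{equation}\label{norm}
\vol M=1,\qquad|\det(\phi\mid D)|=p^{r_1+\dots+r_d}.
\end{equation}

\subsection{Expansions at $\pi=0$ and at $q=0$}\label{expansions}

Embed $A$ in $\Qp[[t]]$ by $\pi=e^t-1$, so that $\phi(t)=pt$, $\gamma(t)=\chi(\gamma)t$, and $q$ becomes a unit. Then $\gamma-1$ is invertible on $t\Qp[[t]]\otimes_AN$, because it acts on the graded pieces by $\chi(\gamma)^i-1$ with $i\geq1$. So each element of $D$ has a unique invariant lift, and $\Qp[[t]]\otimes_AN=D[[t]]$. This gives a map
\[ \iota_0:N[1/\pi q]\to D((t)), \]
compatible with $\phi$, $\Gamma$, morphisms and tensor products.

Let $[\ ,\ ]:D\times D'\to\Qp$ be the duality defined by the basis $t^{-1}\otimes\eps$ of $\dcris(\Qp(1))$. Since $d\pi/(1+\pi)=dt$,
\begin{equation}\label{res}
\{x,x'\}=\text{constant term of }[\iota_0x,\iota_0x']\qquad(x\in N[1/\pi],\ x'\in N'[1/\pi]).
\end{equation}

Let $\zeta$ be a primitive $p$th root of unity and $K=\Qp(\zeta)$. The substitution $\pi\mapsto\zeta e^{t/p}-1$ identifies the $q$-adic completion of $A[1/p]$ with $K[[t]]$. As $N[1/\pi q]=\phi^*(N[1/\pi])$, we can define a $\Gamma$-equivariant map
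\[ \iota_1:N[1/\pi q]\to K((t))\otimes D,\qquad f\cdot\phi(x)\mapsto f(\zeta e^{t/p}-1)\,\iota_0(x). \]
It identifies the $q$-adic completion of $(\phi^*N)[1/p]$ with $K[[t]]\otimes D$.

\begin{lemm}\label{lattice}
The map $\iota_1$ identifies the $q$-adic completion $\mathcal L$ of $N[1/p]$ with $\prod_i Kt^i\otimes\Fil^{-i}D$.
\end{lemm}

\begin{proof}
The $K[[t]]$-lattice $\mathcal L$ is stable under $\Gamma$, and $\gamma_1$ acts on the spaces $Kt^i\otimes D$ by distinct scalars. So $\mathcal L$ is graded, and Galois descent from $K$ to $\Qp$ gives $\mathcal L=\prod_iKt^i\otimes D_i$ for subspaces $D_i\subset D$. For $x\in N[1/p]$, the condition $\phi(x)\in q^{-i}N[1/p]$ means that $\iota_1\phi(x)=\iota_0(x)$ lies in $t^{-i}\mathcal L$. Since $\iota_0(N[1/p])$ is $t$-adically dense in $D[[t]]$, the constant terms of such $\iota_0(x)$ form exactly $D_i$. Hence $D_i=\Fil^{-i}D$.
\end{proof}

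Define two $\Gamma$-invariant maps $N[1/\pi q]\to D$ by
\[ c_0=\text{constant term of }\iota_0,\qquad c_1=\text{constant term of }-p^{-1}\Tr_{K/\Qp}\iota_1 . \]
By the lemma, $\lambda c_1$ vanishes on $N[1/\pi]$. Evaluating on $(1+\pi)^s\phi(x)$ for $0\le s<p$ shows that $p\,\iota_0\psi=\phi^{-1}\iota_0+\Tr_{K/\Qp}\iota_1$. So for $x\in N[1/\pi]$ and $v\in N[1/\pi q]$ we have
\begin{equation}\label{rules}
c_0(\phi x)=\phi c_0(x),\quad c_1(\phi x)=-\tfrac{p-1}{p}\,c_0(x),\quad c_0(\psi v)=p^{-1}\phi^{-1}c_0(v)-c_1(v).
\end{equation}

\subsection{Construction of a complex}

Fix $k>\max_j\max(r_j,-r_j)$ such that $q^{k-1}N\subset\phi^*N\subset q^{1-k}N$, and such that the same holds for $N'$. Put
\[ N^-=\pi^{-k}N,\qquad N^+=\pi^{k+1}N,\qquad P=\phi^*N^- . \]
Then $\phi(N^+)\subset qN^+$ and $\psi(P)=N^-\subset P$. Define
\[ X=P/\phi(N^+),\qquad Y=P/N^+ . \]

\begin{prop}\label{small}
The complexes $1-\psi:\DD(T)\to\DD(T)$ and $1-\psi:X\to Y$ are both quasi-isomorphic to $1-\psi:P\to P$, by inclusion and projection. Hence there is an exact sequence
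\begin{equation}\label{int}
0\to H^0(T)\to X^\Gamma\xrightarrow{1-\psi}Y^\Gamma\to H^1(T)\to X_\Gamma\xrightarrow{1-\psi}Y_\Gamma\to H^2(T)\to0,
\end{equation}
in which the maps to and from $H^1(T)$ are $u\mapsto(u,0)$ and $(u,v)\mapsto v$.
\end{prop}

\begin{proof}
Modulo $p$ we have $q=\pi^{p-1}$. For $n>k$ this gives, modulo $p$,
\[ \pi^{-n}N\subset\pi^{-n-(p-1)(k-1)}\phi^*N\subset\phi^*(\pi^{1-n}N), \]
and so $\psi(\pi^{-n}N)\subset\pi^{1-n}N$. Thus $\psi$ is locally nilpotent modulo $p$ on the $p$-adically complete module $\DD(T)/P$, and $\sum_n\psi^n$ inverts $1-\psi$ there.

Next, $\phi-1$ is bijective on $N^+$, because $\phi^n(N^+)\subset(p,\pi)^nN^+$. This says that $1-\psi:\phi(N^+)\to N^+$ is bijective. Finally, \eqref{int} is the long exact sequence of the subcomplex $0\to Y\to Y$ of $X\to Y\oplus X\to Y$.
\end{proof}

It remains to describe $X$ and $Y$ as $\Gamma$-modules. The map $v\mapsto(v-\phi\psi v,\psi v)$ gives
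\begin{equation}\label{X}
X=Q\oplus Z,\qquad\text{where } Q=P^{\psi=0}\text{ and }Z=N^-/N^+ .
\end{equation}
The finitely generated $A$-modules $Z$ and $Y$ are killed by a power of $\pi q$, so they are finitely generated over $\Zp$. By the Chinese remainder theorem and Lemma \ref{lattice}, $\iota_0$ and $(\iota_0,\iota_1)$ give
\begin{equation}\label{Y}
Z[1/p]=\bigoplus_{i=-k}^{k}t^iD,\qquad Y[1/p]=Z[1/p]\oplus\bigoplus_{i\ge-k}Kt^i\otimes(D/\Fil^{-i}D).
\end{equation}
Note that $\dim(D/\Fil^{-i}D)$ is the number of $j$ with $r_j>i$.

To study $Q$, put $\theta=(1+\pi)\gamma_1-1$. Since $\gamma_1(1+\pi)=(1+\pi)\phi(1+\pi)$, we have
\begin{equation}\label{conjug}
(\gamma_1-1)\bigl((1+\pi)\phi(x)\bigr)=(1+\pi)\phi(\theta x).
\end{equation}

\begin{lemm}\label{theta}
Every $A$-basis $n_1,\dots,n_d$ of $N$ is a basis over $\Zp[[\theta]]$, and $\theta N=\pi N$.
\end{lemm}

\begin{proof}
Let $\bar N=N/pN$. In the product $\gamma_1-1=(1+\gamma+\dots+\gamma^{p-2})(\gamma-1)$, the second factor maps $\bar N$ into $\pi\bar N$. The first kills $\pi\bar N/\pi^2\bar N$, on which $\gamma$ acts by a generator of $\mathbf F_p^\times$. So $(\gamma_1-1)\bar N\subset\pi^2\bar N$. As $\gamma_1(\pi)\equiv\pi\bmod(p,\pi^p)$ and $p\ge3$, it follows that
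\[ \theta(\pi^ix)\equiv\pi^{i+1}x\pmod{\pi^{i+2}\bar N}\qquad(x\in\bar N,\ i\ge0). \]
Hence the $\theta^in_j$ with $i\ge0$ form a topological basis of $\bar N$, and those with $i\ge1$ form one of $\pi\bar N$. Both statements lift to $\Zp$, since $\theta N\subset\pi N$ and both $N$ and $\pi N$ are $p$-adically complete and torsion free.
\end{proof}

\begin{lemm}\label{Q}
We have $Q^\Gamma=0$. The $\Zp$-module $Q_\Gamma$ is finitely generated, $c_0$ identifies $Q_\Gamma[1/p]$ with $D$, and
\[ \vol Q_\Gamma=p^{r_1+\dots+r_d}\prod_{-k\le i<0}|pi|^{-d}. \]
\end{lemm}

\begin{proof}
The element $\gamma$ permutes the summands of $Q=\bigoplus_{s=1}^{p-1}(1+\pi)^s\phi(N^-)$ cyclically. So by \eqref{conjug}, $Q^\Gamma$ and $Q_\Gamma$ are isomorphic to the kernel and cokernel of $\theta$ on $N^-$, the latter through $x\mapsto(1+\pi)\phi(x)$.

On $\pi^iN/\pi^{i+1}N$, the operator $\theta$ is the scalar $(1+p)^i-1$. It is therefore injective on $N^-/N$, with cokernel of order $\prod_{-k\le i<0}|pi|^{-d}$. By Lemma \ref{theta} it is injective on $N$, with cokernel $M$. Thus $Q^\Gamma=0$, and $Q_\Gamma$ contains $M$ with index $\prod_{-k\le i<0}|pi|^{-d}$. The map $c_0$ sends this copy of $M$ isomorphically onto $\phi(M)$, whose volume is given by \eqref{norm}.
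\end{proof}

\section{Computation of Tamagawa numbers}

\subsection{The Bloch--Kato exponential}

The spaces $H^1_f(V)$ and $H^1_f(V')$ are exact annihilators under Tate duality \cite[Proposition 3.8]{BK90}. So \eqref{bk} can be spliced with the transpose of the same sequence for $V'$, which is
\[ H^1(V)\xrightarrow{\exp^*}D\oplus\Fil^0D\to D\to H^2(V)\to0 . \]
Enlarging both middle terms by a copy of $t_V$, we obtain the exact sequence
\begin{multline}\label{rat}
0\to H^0(V)\to D\xrightarrow{\alpha}D\oplus t_V\xrightarrow{\exp_V}H^1(V)\\
\xrightarrow{\exp^*}D\oplus D\xrightarrow{\beta}D\oplus t_V\to H^2(V)\to0,
\end{multline}
where $\alpha(m)=((1-\phi)m,\lambda m)$ and $\beta(m_0,m_1)=((1-p^{-1}\phi^{-1})m_0+m_1,\lambda m_1)$. We shall compare \eqref{rat} with \eqref{int}.

\begin{lemm}\label{exp}
Let $m\in D$ and $a\in N[1/p]$ satisfy $\iota_0(a)\equiv m\bmod t^{k+1}$. Then there is $b\in N^+[1/p]$ such that $(a,b)$ is a cocycle of $C(\phi-1)[1/p]$, and its class is $\exp_V(m,0)$.
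\end{lemm}

\begin{proof}
After scaling, $a\in N$. Then $(\gamma-1)a\in N^+$, so $(\gamma-1)a=(\phi-1)b$ for a unique $b\in N^+$. Let $\widetilde T$ be the extension of $\Zp$ by $T$ with class $(a,b)$. There is a lift $n\in\DD(\widetilde T)$ of $1$ with $\phi n=n+a$ and $\gamma n=n+b$. The module $N\oplus An$ has the defining properties of a Wach module. So $\widetilde T[1/p]$ is crystalline, and the image $\bar n$ of $n$ in its $\dcris$ lies in $\Fil^0$ and satisfies $\phi\bar n=\bar n+m$.

Let $w\in\widetilde T$ lift $1$. Then $z=w-\bar n$ lies in $\bcris\otimes V$ and in $\bdR^+\otimes V$, and $(1-\phi)z=m$. By definition, $\exp_V(m,0)$ is the class of $\sigma\mapsto(\sigma-1)z=(\sigma-1)w$, which is the class of $\widetilde T$.
\end{proof}

\begin{prop}\label{compare}
After inverting $p$, the four maps
\begin{align*}
c_0\psi&:X^\Gamma\to D, & (c_0,\tfrac{p}{p-1}\lambda c_1)&:Y^\Gamma\to D\oplus t_V,\\
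(c_0,c_1)&:X_\Gamma\to D\oplus D, & (c_0,\lambda c_1)&:Y_\Gamma\to D\oplus t_V
\end{align*}
are isomorphisms. They identify each arrow of \eqref{int} with the corresponding arrow of \eqref{rat}, up to a factor in $\Zp^\times$.
\end{prop}

\begin{proof}
The maps are well defined, because $c_0$ and $\lambda c_1$ kill $N^+$, while $c_0$ and $c_1$ kill $\phi(N^+)$. Only the terms $i=0$ of \eqref{Y} have invariants or coinvariants, and $X^\Gamma=Z^\Gamma$ by Lemma \ref{Q}. This gives the isomorphisms for $X^\Gamma$, $Y^\Gamma$ and $Y_\Gamma$. Likewise $c_0\oplus c_0$ identifies $(Q_\Gamma\oplus Z_\Gamma)[1/p]$ with $D\oplus D$. By \eqref{rules} and \eqref{X}, this identification is $(c_0,c_1)$ followed by
\begin{equation}\label{shear}
(m_0,m_1)\mapsto(m_0-\phi m_2,\ m_2),\qquad m_2=p^{-1}\phi^{-1}m_0-m_1,
\end{equation}
which has determinant $\pm1$. So $(c_0,c_1)$ is an isomorphism too.

We now compare the arrows. An element $x\in H^0(T)$ is a morphism $\Zp\to T$, so by functoriality $x\in N$ and $\iota_0(\psi x)=\iota_0(x)=x$. This settles the first arrow. By \eqref{rules} and the vanishing of $\lambda c_1$ on $N^-$, the map $X^\Gamma\to Y^\Gamma$, which is $\phi x\mapsto\phi x-x$, becomes $-\alpha$, and the map $X_\Gamma\to Y_\Gamma$ becomes $\beta$.

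The space $D\oplus t_V$ is spanned by $D\oplus0$ together with the image of $\alpha$, and also together with the image of $\beta$. Moreover, an element of $\ker\beta$ is determined by its first coordinate. So for each of the three remaining arrows it suffices to consider the first summand $D$.

\emph{The arrow to $H^1(V)$.} Given $m\in D$, take $(a,b)$ as in Lemma \ref{exp}. Then $a$ defines the element of $Y^\Gamma[1/p]$ with coordinates $(m,0)$. The class $\exp_V(m,0)$ is represented in $C(1-\psi)$ by $(a,\phi b)$, whose image in $(Y\oplus X)[1/p]$ is $(a,0)$, as required.

\emph{The arrow from $H^1(V)$.} A cocycle $(u,v)\in P\oplus P$ differs from $(\psi u,\psi v)$ by the coboundary of $u$, so we may assume that $u,v\in N^-$. Given $m'\in D'$, represent $\exp_{V'}(m',0)$ by $(a',b')$ as in Lemma \ref{exp}. The expansions $\iota_0u$ and $\iota_0v$ have poles of order at most $k$, while $\iota_0(\gamma a')\equiv m'$ and $\iota_0b'\equiv0$ modulo $t^{k+1}$. By \eqref{cup} and \eqref{res}, the Tate pairing of the two classes is, up to a constant unit,
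\[ \{v,\gamma a'\}-\{u,b'\}=[c_0(v),m'] . \]
So the first coordinate of $\exp^*(u,v)$ is $c_0(v)$, up to that unit.

\emph{The arrow to $H^2(V)$.} An element $y\in N$ has coordinates $(c_0(y),0)$ in $Y_\Gamma$. Its class pairs with $x'\in H^0(T')$ to give $\{y,x'\}=[c_0(y),x']$. On $D$, the arrow is thus the transpose of the inclusion $H^0(V')\subset D'$, as in \eqref{rat}.
\end{proof}

\subsection{Tamagawa numbers}

Measure $X^\Gamma$, $Y^\Gamma$, $X_\Gamma$ and $Y_\Gamma$ through the isomorphisms of Proposition \ref{compare}.

\begin{lemm}\label{ratio}
We have
$\displaystyle\frac{\Tam(T)}{\Tam(T')}=\frac{\vol X_\Gamma}{\vol X^\Gamma}\cdot\frac{\vol Y^\Gamma}{\vol Y_\Gamma}$.
\end{lemm}

\begin{proof}
Choose measures compatible with \eqref{bk} for $V$ and for $V'$, and give $H^1(V)/H^1_f(V)$ and $H^2(V)$ the measures dual to those on $H^1_f(V')$ and $H^0(V')$. The resulting measures are compatible with \eqref{rat}, hence with \eqref{int}. So the right-hand side equals $\vol H^1(T)/(\vol H^0(T)\vol H^2(T))$.

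By Tate duality, $H^1(T)/H^1_f(T)$ is the $\Zp$-dual of $H^1_f(T')$, and $H^2(T)$ modulo torsion is the $\Zp$-dual of $H^0(T')$. Also $H^2(T)_{\mathrm{tors}}$ has the same order $\tau$ as $H^1(T')_{\mathrm{tors}}=H^1_f(T')_{\mathrm{tors}}$. Therefore
\[ \vol H^1(T)=\frac{\tau\,\vol H^1_f(T)}{\vol H^1_f(T')},\qquad\vol H^2(T)=\frac{\tau}{\vol H^0(T')}, \]
and the lemma follows.
\end{proof}

Let $E$ be a finitely generated $\Zp$-module with an action of $\gamma$ which is semisimple on $E[1/p]$. Let $\rho(E)$ be the absolute value of the product of the nonzero eigenvalues of $\gamma-1$. If the measures on $E^\Gamma[1/p]$ and $E_\Gamma[1/p]$ correspond under the natural isomorphism, then
\begin{equation}\label{herbrand}
\vol E^\Gamma/\vol E_\Gamma=\rho(E).
\end{equation}
Indeed, for $\bar E=E/E^\Gamma$ the sequence $0\to\bar E^\Gamma\to E^\Gamma\to E_\Gamma\to\bar E_\Gamma\to0$ is exact, and $\#\bar E^\Gamma/\#\bar E_\Gamma=|\det(\gamma-1\mid\bar E[1/p])|$.

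\begin{theo}\label{cris}
The conjecture $C_{EP,F}(V)$ holds for every crystalline $V$.
\end{theo}

\begin{proof}
We have reduced to $F=\Qp$. By \eqref{Y}, formula \eqref{herbrand} applies to $Z$ and to $Y$. The change of coordinates \eqref{shear} preserves volumes, and the coordinates on $Y^\Gamma$ and $Y_\Gamma$ differ by the factor $p/(p-1)$ on $t_V$. Hence
\[ \frac{\vol X_\Gamma}{\vol X^\Gamma}=\frac{\vol Q_\Gamma}{\rho(Z)},\qquad
\frac{\vol Y^\Gamma}{\vol Y_\Gamma}=p^{-\dim t_V}\rho(Y). \]
The characteristic polynomial of $\gamma$ on $Kt^i$ is $x^{p-1}-(1+p)^i$. So $Kt^i$ contributes $|pi|$ to $\rho$ if $i\ne0$, and $|p-1|=1$ if $i=0$. By \eqref{Y},
\[ \frac{\rho(Y)}{\rho(Z)}=\prod_{j=1}^d\ \prod_{-k\le i<r_j,\ i\ne0}|pi| . \]
Now $\dim t_V$ is the number of weights $r_j\geq1$. By Lemmas \ref{Q} and \ref{ratio}, $\Tam(T)/\Tam(T')$ is therefore a product of one factor for each weight $r=r_j$, namely
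\[ p^{r-1}\prod_{0<i<r}|pi|=|(r-1)!|\quad\text{if }r\ge1,\qquad
p^{r}\prod_{r\le i<0}|pi|^{-1}=|(-r)!|^{-1}\quad\text{if }r\le0 . \]
In both cases this is $|\Gamma^*(r)|$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \cite[C.2.9]{PR95}, if $0\to V_1\to V\to V_2\to0$ is an exact sequence of semistable representations and $C_{EP,F}$ holds for $V_1$ and $V_2$, then it holds for $V$. Apply this to a Jordan--H\"older filtration of $V$, and use Theorem \ref{cris}.
\end{proof}

\section{Perrin-Riou's exponential}\label{pr}

\subsection{Reminders on Perrin-Riou's exponential}

Let $\Lambda=\Zp[[\Gamma]]$, let $\HH\supset\Lambda$ be the algebra of $\Qp$-valued distributions on $\Gamma$, and put
\[ \ell_i=\frac{\log\gamma_1}{\log(1+p)}-i,\qquad\nu_i=\gamma_1-(1+p)^i . \]
Let $\brig$ be the ring of power series in $\pi$ over $\Qp$ which converge on the open unit disc. We identify $\HH$ with $(\brig)^{\psi=0}$ by $f\mapsto f\cdot(1+\pi)$.

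For $V$ crystalline and $h\gg0$, Perrin-Riou's map $\Omega_{V,h}$ is an isomorphism between $\HH\otimes D$ and $\HH\otimes_\Lambda H^1_{\Iw}(T)$ over the total ring of fractions of $\HH$. Let $\delta$ be a generator of the $\Lambda$-module
\[ \prod_{i<h}\ell_i^{-\dim_{\Qp}\Fil^{-i}D}\cdot
\Omega_{V,h}\Bigl[{\det}_\Lambda(\Lambda\otimes M)\otimes{\det}^{-1}_\Lambda H^1_{\Iw}(T)\otimes{\det}_\Lambda H^2_{\Iw}(T)\Bigr]. \]

\begin{conj}[$\delta_{\Zp}(V)$]
The element $\delta$ is a unit of $\Lambda$.
\end{conj}

The construction of $\Omega_{V,h}$ commutes with induction from $F$ to $\Qp$, and twisting turns $\Omega_{V,h}$ into $-\Omega_{V(1),h+1}$ \cite{PR94}. So we may assume that $F=\Qp$ and that all $r_j\ge1$. We use three known results.
\begin{enumerate}
\item[(a)] The kernel and cokernel of $1-\psi$ on $\DD(T)$ are $H^1_{\Iw}(T)$ and $H^2_{\Iw}(T)$ (Fontaine; see \cite[II]{CC99}).
\item[(b)] One has $\DD(T)^{\psi=1}\subset N\subset\brig\otimes D$, the second inclusion being $\iota_0$. The resulting map $1-\phi:H^1_{\Iw}(T)\to\HH\otimes D$ satisfies $(1-\phi)\circ\Omega_{V,h}=\pm\ell_0\cdots\ell_{h-1}$ (\cite{Ber04} and \cite[Theorem II.13, Appendix A]{Ber03}).
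\item[(c)] The element $\delta$ is a unit of $\Lambda[1/p]$ (\cite[3.4.2]{PR94} and \cite{Col98}).
\end{enumerate}

\subsection{The conjecture $\delta_{\Zp}(V)$}

\begin{proof}[Proof of Theorem B]
Let $n_1,\dots,n_d$ be a basis of $N$, with images $m_1,\dots,m_d$ in $M$. By \eqref{conjug} and Lemma \ref{theta}, $Q_0=(\phi^*N)^{\psi=0}$ is free over $\Lambda$ with basis $(1+\pi)\phi(n_j)$. Let $g\in\HH$ be the determinant of this basis with respect to the basis $(1+\pi)\otimes m_j$ of $\HH\otimes D$. We have
\[ (1+\pi)\phi(n_j)\equiv(1+\pi)\otimes\phi(m_j)\pmod{\phi(\pi)}, \]
and $\HH/(\gamma_1-1)=\Qp[\mathbf F_p^\times]$ injects into $\brig/\phi(\pi)=\Qp[\mathbf F_p]$. Hence $g\equiv\det(\phi\mid D)$ modulo $\gamma_1-1$.

By (a) and Proposition \ref{small}, the sequence
\[ 0\to H^1_{\Iw}(T)\to Q\oplus Z\to Y\to H^2_{\Iw}(T)\to0 \]
is exact, and its map to $Q$ is $1-\phi$. The modules $Q/Q_0$, $Z$ and $Y$ are finitely generated over $\Zp$, so their characteristic ideals are given by the eigenvalues of $\gamma_1$. That of $Q/Q_0$ is $\prod_{-k\le i<0}\nu_i^d$, as in the proof of Lemma \ref{Q}. By \eqref{Y}, that of $Y$ divided by that of $Z$ is $\prod_j\prod_{-k\le i<r_j}\nu_i$. So $1-\phi$ sends ${\det}_\Lambda H^1_{\Iw}(T)\otimes{\det}^{-1}_\Lambda H^2_{\Iw}(T)$ onto
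\[ g\prod_{j=1}^d\prod_{0\le i<r_j}\nu_i\cdot{\det}_\Lambda(\Lambda\otimes M). \]
The normalizing factor in the definition of $\delta$ is $\prod_j\prod_{r_j\le i<h}\ell_i^{-1}$. By (b), we may therefore take
\[ \delta=g^{-1}\prod_{j=1}^d\prod_{0\le i<r_j}\frac{\ell_i}{\nu_i}. \]

Modulo $\gamma_1-1$, the element $\ell_i/\nu_i\in\HH$ equals $i/((1+p)^i-1)$ if $i\ne0$, and $1/\log(1+p)$ if $i=0$. Both have absolute value $p$. By \eqref{norm}, $\delta$ then has absolute value $1$ at every character of $\Gamma$ which is trivial on $\gamma_1$. By (c), in each of the $p-1$ factors $\Zp[[\gamma_1-1]][1/p]$ of $\Lambda[1/p]$, the element $\delta$ is a power of $p$ times a unit of $\Zp[[\gamma_1-1]]$. All these powers of $p$ are thus trivial, and $\delta\in\Lambda^\times$.
\end{proof}

\end{document}
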